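# CONVERGENCE AND ELLIPTICITY OF THE FULL LAX OPERATOR UNDER THE KP FLOWS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Esposito and Konopelchenko realized the KP Lax operator $L$ as a series of Green functions and gave sufficient conditions for its ellipticity. They left open the fate of these conditions under the KP flows when all potentials are kept. We show that ellipticity is automatic once the symbol exists, and that the real obstruction is convergence. If the Green series of $L^n$ converges, with its derivatives, on an open set of the times $t_2,t_3$, then at each such time either $L^n$ is a differential operator or all potentials are polynomials in $x$. For bounded potentials, or when all flows are included, only Gelfand–Dickey reductions and constant coefficients remain. No analyticity, reality or boundary condition is assumed. For Segal–Wilson solutions we find the exact rate of divergence, and the resummed operator is elliptic precisely where the $\tau$-function does not vanish.

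## 1. Introduction

The Kadomtsev–Petviashvili (KP) hierarchy is built on a formal series in negative powers of $\partial_x$. We ask whether this series is an actual elliptic operator, and whether it remains one as time runs. Three groups of definitions are needed.

(i) A smooth function $\sigma(x,\xi)$ is a *symbol of order $d$* if, locally uniformly in $x$,
$$|\partial_x^a\partial_\xi^b\sigma|\le C_{ab}(1+|\xi|)^{d-b}.\tag{1.1}$$
It is *elliptic* if also $|\sigma|\ge c|\xi|^d$ for large $|\xi|$, and *strongly elliptic* if the real part of its principal term obeys this lower bound [1, 2].

(ii) With $T\equiv\partial_x$, the Lax operator is
$$L\equiv T+\sum_{k\ge1}u_k(x;t)T^{-k},\qquad u\equiv u_1,\quad v\equiv u_2.\tag{1.2}$$
The potentials $u_k$ are smooth complex-valued functions of real variables. Fix non-zero complex constants $\epsilon_m$ and put $\partial_m\equiv\epsilon_m^{-1}\partial/\partial t_m$, so that both KP-I and KP-II are covered. If $B_m$ is the differential part of $L^m$, the flows are [3, 4]
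$$\partial_mL=[B_m,L],\qquad B_2=T^2+2u,\quad B_3=T^3+3uT+3(v+u_x).\tag{1.3}$$
Those with $m=2,3$ imply the KP equation
$$6(u^2)_{xx}=4\partial_3u_x-u_{xxxx}-3\partial_2^2u.\tag{1.4}$$
Unless stated otherwise, $t=(t_2,t_3)$. A *box* is a product of intervals.

(iii) Fix $n\ge1$ and write $L^n=B_n+\sum_{k\ge1}p_kT^{-k}$. Represent $T^{-k}$ by the Green function $\frac12\operatorname{sgn}(x-y)(x-y)^{k-1}/(k-1)!$, which is the normalization computed in [1] for $k=1,2$. Then $L^n-B_n$ has the kernel $\frac12\operatorname{sgn}(x-y)\gamma$, where
$$\gamma(x,y;t)\equiv\sum_{k\ge1}p_k(x;t)\frac{(x-y)^{k-1}}{(k-1)!}.\tag{1.5}$$
We call (1.5) the *Green series* of $L^n$. We say that it *converges* on an open box $J\times I$ if it converges, with all termwise derivatives, locally uniformly for $(x,t)\in J\times I$ and $y\in\mathbf R$. Equivalently, for every compact $K\subset J\times I$, every $R>0$ and every derivative $D$ in $(x,t)$,
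$$\sup_K|Dp_k|\le C(k-1)!\,R^{-k}.\tag{1.6}$$

Esposito and Konopelchenko [1] obtained ellipticity of $L$ from inequalities on the Fourier transform of this kernel. With time included, they made these explicit for $T+u_1T^{-1}+u_2T^{-2}$. They left open the infinite sum, as well as the $n$th-order operators of [5]. Our main result treats both.

**Theorem 1.** *Let $L$ be a smooth solution of (1.3), $m=2,3$, on an open box $J\times I$ where the Green series of $L^n$ converges. Then for each $t\in I$, either $L^n$ is a differential operator on $J$, or every $u_k(\cdot\,;t)$ is a polynomial of degree at most $k+1$.*

**Corollary 2.** *Suppose in addition that*

*(a) $J=\mathbf R$ and each $u_k(\cdot\,;t)$ is bounded; or*

*(b) $L$ solves the whole hierarchy, and the Green series converges for every fixed value of the further times.*

*Then either $L^n$ is a differential operator at all times, or all potentials are constants.*

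In (b) we mean a compatible family of smooth solutions on open boxes in $(x,t_2,\dots,t_N)$, $N\ge3$, the later times being zero. For $n=1$ the first alternative means $L=T$, so only constants remain.

The Cauchy problem for the hierarchy has been solved in formal power series in the times [6, 7]. Magnot and Reyes [8] did this for genuine pseudo-differential operators, and also formulated the hierarchy for smooth time dependence. Divergence of power series solutions of the KdV and KP equations was studied in [9]. Domrin [10] proved that local holomorphic solutions of KdV extend meromorphically in $x$, with entire $\tau$-function. The results of [9, 10] concern analytic solutions, whereas ours are only smooth. We know of no earlier classification of the solutions for which (1.5) converges.

Section 2 derives the evolution of the kernel, and section 3 settles ellipticity at fixed time. Sections 4 and 5 prove Theorem 1 and Corollary 2. Section 6 resums the series, and section 7 contains concluding remarks. The facts quoted about $\tau$-functions are stated in the appendix.

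## 2. Evolution of the kernel

Given a formal operator $A$, let $\mathcal JA$ be the series (1.5) formed from its coefficients of negative order. It is a formal series in $x-y$, and a factor $f(y)$ will stand for the Taylor series of $f$ at $x$. Then
$$\mathcal J(fA)=f(x)\mathcal JA,\quad \mathcal J(Af)=f(y)\mathcal JA,\quad \mathcal J(TA)=(\mathcal JA)_x,\quad \mathcal J(AT)=-(\mathcal JA)_y.$$
The second rule follows from $T^{-k}f=\sum_j\binom{-k}{j}f^{(j)}T^{-k-j}$, and the others are immediate. Since $\partial_mL^n=[B_m,L^n]$, we get
$$\partial_m\gamma=(B_m)_x\gamma-(B_m^{\mathsf T})_y\gamma,\tag{2.1}$$
where $\mathsf T$ denotes the formal transpose. In particular,
$$\partial_2\gamma=\gamma_{xx}+2u(x)\gamma-\gamma_{yy}-2u(y)\gamma,\tag{2.2}$$
$$\partial_3\gamma=\gamma_{xxx}+3u(x)\gamma_x+3(v+u_x)(x)\gamma+\gamma_{yyy}+3u(y)\gamma_y-3v(y)\gamma.\tag{2.3}$$
In terms of coefficients, (2.2) reads
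$$\partial_2p_k=p_k''+2p_{k+1}'-2\sum_{l=1}^{k-1}(-1)^l\binom{k-1}{l}u^{(l)}p_{k-l}.\tag{2.4}$$
Taking $n=1$ gives the same recurrence for the $u_k$, beginning with
$$\partial_2u=u_{xx}+2v_x.\tag{2.5}$$
Conversely, for $n=1$ equation (2.1) implies (1.3), because $[B_m,L]$ has no differential part.

## 3. Symbol and ellipticity at fixed time

Let $\gamma$ be any smooth function having (1.5) as its Taylor series at $y=x$. Put $\Phi(x,z)\equiv\gamma(x,x-z)$ and
$$(Pf)(x)\equiv B_nf(x)+\tfrac12\int\operatorname{sgn}(x-y)\gamma(x,y)f(y)\,dy.\tag{3.1}$$
The following statement uses only standard calculus [2].

**Proposition 3.** *(a) $P$ is an elliptic pseudo-differential operator of order $n$ on $J$, with formal symbol $L^n$. It is strongly elliptic if and only if $4$ divides $n$.*

*(b) Suppose that $\Phi(x,\cdot)$ is tempered and depends smoothly on $x$ as a tempered distribution. Define, as in [1],*
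$$\sigma(x,\xi)\equiv B_n(x,i\xi)+\tfrac12\int e^{-iz\xi}\operatorname{sgn}(z)\Phi(x,z)\,dz.$$
*If $\sigma$ obeys (1.1) for $|\xi|\ge C_0$ and some $d$, then $\sigma=(i\xi)^n+O(|\xi|^{n-2})$, and $\sigma$ is elliptic of order $n$.*

*Proof.* (a) Let $\chi$ be a cutoff equal to $1$ near $z=0$, and let $q_0$ be the Fourier transform of $\frac12\operatorname{sgn}(z)\chi\Phi$. Integration by parts on each half-line gives
$$q_0=\sum_{k=1}^Np_k(i\xi)^{-k}+O(|\xi|^{-N-1}).$$
The same computation for $z^b\partial_x^a\Phi$ shows that $q_0$ is a symbol of order $-1$. The remaining kernel $\kappa\equiv\frac12\operatorname{sgn}(z)(1-\chi)\Phi$ is smooth. Hence the principal symbol is $(i\xi)^n$.

(b) Let $\eta(\xi)$ be a cutoff equal to $1$ near $[-C_0,C_0]$. By hypothesis $(1-\eta)\hat\kappa$ is a symbol. Its inverse transform therefore decreases rapidly, with all derivatives, for $|z|\ge1$. This inverse transform is $\kappa-\check\eta*\kappa$, which is smooth. It is thus a Schwartz function, locally uniformly in $x$, and $\hat\kappa$ decreases rapidly at infinity. $\square$

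So the ellipticity inequality (3.14) of [1] holds with $d=1$ for large $|\xi|$ as soon as the symbol exists, and $L$ is never strongly elliptic. What remains to be decided is the convergence of (1.5).

## 4. Analytic continuation of the potentials

We work on an open box where the Green series converges and where, for some $k_0$,
$$p_k\equiv0\ \ (k<k_0),\qquad p_{k_0}\ne0\ \text{everywhere}.\tag{4.1}$$
Every open subset of $J\times I$ on which some $p_k$ is not identically zero contains such a box. Let $\mathcal O$ be the space of entire functions. By (1.6), $\gamma$ is a smooth function of $(x,t)$ with values in $\mathcal O$.

**Lemma 4.** *All the $u_k$ and $p_k$ extend to entire functions of $x$, and are smooth in $t$ with values in $\mathcal O$.*

*Proof.* Equation (2.2) has the form $u(y)\gamma=E$, where $E$ is smooth with values in $\mathcal O$. Hence the Taylor series of $u$ at $x$ is that of $E/\gamma$. By (4.1), this quotient is holomorphic and bounded near $y=x$, locally uniformly in $(x,t)$. Cauchy's estimates show that $u$ is real-analytic in $x$. It therefore has the meromorphic extension $u(y;t)=E/\gamma$, which does not depend on $x$. In the same way (2.3) extends $v$ meromorphically, and (2.2), (2.3), (2.5) hold for the extensions.

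Suppose that $u(\cdot\,;t)$ has a pole $a$ for some $t$. Every such pole is a zero of $\gamma(x,\cdot\,;t)$ for all $x$. Choose the triple $(x,a,t)$ so that the multiplicity $\mu\ge1$ of this zero is least.

Take a small circle about $a$ which neither meets nor encloses another zero. Some moment $\oint(y-a)^ju\,dy$, $j\ge0$, is non-zero, so a pole persists inside the circle at nearby times. For nearby $(x,t)$ the circle encloses exactly $\mu$ zeros of $\gamma$. By minimality they all lie at that pole. Its position $a(t)$ is thus independent of $x$, and it is smooth because $2\pi i\mu a=\oint y\gamma_y\gamma^{-1}dy$. Consequently
$$\gamma=w^\mu h(x,y;t),\qquad w\equiv y-a(t),$$
with $h$ smooth, holomorphic in $y$ and non-vanishing.

It follows that $\partial_m\gamma/\gamma=O(w^{-1})$ and $\partial_x^j\gamma/\gamma=O(1)$. Equations (2.2) and (2.3) become
$$\frac{\gamma_{yy}}\gamma+2u=O(w^{-1}),\qquad \frac{\gamma_{yyy}}\gamma+3u\frac{\gamma_y}\gamma-3v=O(w^{-1}).\tag{4.2}$$
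The first relation gives $u=cw^{-s}+\dots$, where

- $s=2$ and $c=-\frac12\mu(\mu-1)$ if $\mu\ge2$;
- $s=1$ and $c\neq0$ if $\mu=1$.

Since $w^su$ is holomorphic in $y$ and smooth in $t$, we have $\partial_2u=O(w^{-s-1})$. Then (2.5) gives $v=\frac12sc\,w^{-s-1}+O(w^{-s})$.

Insert these in the second relation of (4.2). For $\mu\ge2$ the coefficient of $w^{-3}$ is
$$\mu(\mu-1)(\mu-2)+3c\mu-3c=-\tfrac12\mu(\mu^2-1)\ne0.$$
For $\mu=1$ the coefficient of $w^{-2}$ is $3c-\frac32c\ne0$. Both contradict (4.2), so $u$ is entire.

Cauchy's formula for $E/\gamma$, on large circles avoiding the zeros of $\gamma$, gives smoothness in $t$ with values in $\mathcal O$. The recurrence (2.4) for $n=1$ expresses $u_{k+1}'$ through earlier potentials. The claim follows for all $u_k$, and hence for all $p_k$. $\square$

The balance of leading poles used here is that of the Painlevé test [11].

## 5. Rigidity under the KP flows

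We next show that $u$ is a polynomial. This requires quantitative control of its time derivatives, which has not been assumed. Fix a closed box $K=J'\times I_2\times I_3$ inside the box of section 4. Constants $C,c$ may depend on $K$ and on the solution, but not on the running indices.

**Lemma 5.** *For $m=2,3$ and all $r\ge0$,*
$$\sup_K|\partial_m^ru|\le e^{C(r+1)^3}.\tag{5.1}$$

*Proof.* By Lemma 4 and (1.6), we have on $K$
$$|\partial_x^ju|+|\partial_x^j\partial_2u|+|\partial_x^jp_1|\le Cj!\quad(j\ge0),\qquad |\partial_x^jp_k|\le Ck!\quad(j\le2).\tag{5.2}$$
We first interpolate between these two families of bounds.

Let $\|f\|$ be the supremum over $t_3\in I_3$ of the norm in $L^2(J'\times I_2)$. Then
$$\|\partial_x^2\partial_2f\|^2\le C\Big(\sum_{i\le4}\|\partial_x^if\|\Big)\Big(\sum_{i\le2}\|\partial_2^if\|\Big).\tag{5.3}$$
Indeed, extend $f$ to the plane one variable at a time, by operators bounded on $L^2$ and on $H^4$ (respectively $H^2$). On the plane, (5.3) follows from Plancherel's theorem and the Cauchy–Schwarz inequality.

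Put $Q_N\equiv1+\max_{j+k\le N}\|\partial_x^jp_k\|$. Fix $N\ge5$ and set $g_k\equiv\partial_x^{N-k}p_k$. For $1\le k\le N-4$ take $f=\partial_x^{N-k-4}p_k$. Using (2.4) once and twice, we find
$$\partial_x^4f=g_k,\qquad \partial_x^2\partial_2f=g_k+2g_{k+1}+r_1,\qquad \partial_2^2f=g_k+4g_{k+1}+4g_{k+2}+r_2.$$
Each term of $r_1$ and $r_2$ is some $\partial_x^jp_l$ with $j+l<N$, multiplied by at most two $x$-derivatives of $u$ or $\partial_2u$, of order at most $N$. The moduli of the numerical coefficients sum to at most $C^N$. By (5.2), these remainders and all the lower-order terms in (5.3) have norm at most
$$A\equiv e^{CN^2}Q_{N-1}.$$
With $b_k\equiv\|g_k\|+A$, inequality (5.3) gives $b_{k+1}^2\le Cb_k(b_k+b_{k+1}+b_{k+2})$. Hence, for a constant $C_1\ge1$,
$$b_{k+1}\le C_1\big(b_k+\sqrt{b_kb_{k+2}}\big),\qquad1\le k\le N-4.$$

Let $\Lambda\equiv4C_1$ and $\beta_k\equiv b_k\Lambda^{-k(2N-k)}$. The last inequality implies $\beta_{k+1}\le\frac12\max_l\beta_l$. The maximum is therefore attained at $l=1$, $N-2$, $N-1$ or $N$. At these indices $b_l\le2A$, by (5.2). Thus $b_k\le2A\Lambda^{N^2}$ for all $k$, so that
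$$Q_N\le e^{CN^2}Q_{N-1},\qquad Q_N\le e^{CN^3}.$$
The Sobolev inequality $\sup_K|f|\le C\sum_{i,l\le1}\|\partial_x^i\partial_2^lf\|$, combined with (2.4), now yields
$$\sup_K|\partial_x^jp_k|\le e^{C(j+k)^3}.\tag{5.4}$$

To pass to time derivatives, take as generators the $\partial_x^jp_k$, of weight $j+k+n$, and the $\partial_x^ju_k$ with $k<n$, of weight $j+k+1$. By (5.4) and Lemma 4, a generator of weight $\nu$ is bounded by $e^{C\nu^3}$. The same bound then holds for any monomial of weight $\nu$.

Every potential is a polynomial in the generators, because $p_k-nu_{n+k-1}$ involves only earlier potentials. Moreover $\partial_m$ maps a generator of weight $\nu$ to a polynomial of weight $\nu+m$, whose coefficients have moduli summing to at most $C^\nu$. For the $p_k$ this is read from (2.2) and (2.3). For the $u_k$ with $k<n$, only the $x$-derivatives of finitely many fixed polynomials occur.

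By Leibniz's rule, $\partial_m^ru$ is a polynomial of weight at most $3r+2$, with coefficient sum at most $e^{C(r+1)^2}$. This proves (5.1). $\square$

**Lemma 6.** *Let $u$ solve (1.4), be smooth in $t\in I_2\times I_3$ with values in $\mathcal O$, and obey (5.1). Then $u$ is a polynomial in $x$ of degree at most $2$.*

The idea is that $u^2$ outgrows every linear term of (1.4). Such comparisons, and the use of slowly increasing radii, are classical in value distribution theory [12].

*Proof.* Write $J'=[x_0-\ell,x_0+\ell]$ and define
$$\mathcal E_\rho\equiv\{x_0+\ell\cosh\zeta:\ 0\le\operatorname{Re}\zeta\le\rho\},\qquad M(\rho)\equiv1+\max_{\mathcal E_\rho\times I_2\times I_3}|u|.$$
Let $1\le\rho<\rho'$ and $\theta\equiv1-\rho/\rho'$.

Fix one of the two times, and expand $u$ in the Chebyshev polynomials of the other. The coefficients $f_l(x)$ are entire, and $|f_l|\le2M(\rho')$ on $\mathcal E_{\rho'}$. On $J'$, integration by parts in the angular variable and (5.1) give $|f_l|\le l^{-r}e^{C(r+1)^3}$ for all $l\ge1$ and $r\ge0$. Choose $r$ to be the integer part of a small multiple of $\sqrt{\log l}$. Then
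$$|f_l|\le Ce^{-c(\log l)^{3/2}}\quad\text{on }J'.$$
The three-lines theorem for $f_l(x_0+\ell\cosh\zeta)$ gives
$$|f_l|\le CM(\rho')\,e^{-c\theta(\log l)^{3/2}}\quad\text{on }\mathcal E_\rho.$$
The first two derivatives of the $l$th Chebyshev polynomial are bounded by $Cl^4$. Also $l^6e^{-c\theta(\log l)^{3/2}}\le e^{C/\theta^2}$. Summing over $l$, we obtain
$$|\partial_3u|+|\partial_2^2u|\le M(\rho')\,e^{C/\theta^2}\quad\text{on }\mathcal E_\rho\times I_2\times I_3.$$
The distance from $\mathcal E_\rho$ to $\partial\mathcal E_{\rho'}$ is at least $\ell(\cosh\rho'-\cosh\rho)\ge\ell\theta$. By Cauchy's estimate, $u_{xx}$ obeys the same bound.

Now integrate (1.4) twice:
$$6u^2=a_0(t)+a_1(t)(x-x_0)-u_{xx}+4\int_{x_0}^x\partial_3u\,dx'-3\int_{x_0}^x(x-x')\partial_2^2u\,dx'.$$
The functions $a_0,a_1$ are bounded, and $|x-x_0|\le\ell e^\rho$ on $\mathcal E_\rho$. Therefore
$$2\log M(\rho)\le\log M(\rho')+2\rho+C\theta^{-2}.\tag{5.5}$$
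Apply (5.5) to consecutive terms of $\rho_j=\rho(2-2^{-j/4})$, for which $\theta^{-2}\le C2^{j/2}$. This gives
$$\log M(\rho)\le2^{-N}\log M(2\rho)+\sum_{j<N}2^{-j-1}\big(4\rho+C2^{j/2}\big).$$
Letting $N\to\infty$ yields $\log M(\rho)\le4\rho+C$. Hence $u$ is a polynomial of degree at most $4$.

Let $d$ be its greatest degree over all times. If $d\ge3$, the left side of (1.4) has degree $2d-2>d$ at some time, whereas the right side has degree at most $d$. Hence $d\le2$. $\square$

*Proof of Theorem 1.* Let $U\subset J\times I$ be the open set where some $\partial_x^jp_k$ is non-zero. Every open subset of $U$ contains a box satisfying (4.1). By Lemmas 4–6 and continuity, $u_{xxx}=0$ on $U$. The recurrence (2.4) for $n=1$ then gives $\partial_x^{k+2}u_k=0$ on $U$, by induction on $k$.

Fix a time at which $L^n$ is not differential. On a component of the corresponding slice of $U$, all $p_k$ are polynomials and one of them is non-zero. A non-zero polynomial is nowhere flat, so this component has no endpoint in $J$. It is therefore the whole of $J$. $\square$

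*Proof of Corollary 2.* It suffices to show that $\partial_xu_k=0$ for all $k$ on the open set where $L^n-B_n\neq0$. Then $[B_m,L]=0$ there, so $L$ is locally constant on that set. Its components are consequently closed, and the set is either empty or the whole box.

In case (a), a bounded polynomial is constant.

In case (b), take the Taylor series of $L$, in all variables, at a point of that set. Let $F=\log\tau$ be as in the appendix. Theorem 1 gives $\partial_x^5F=0$. By the Fay identity (A2), both $G\equiv\Delta(\lambda_1)\Delta(\lambda_2)F$ and $H\equiv e^G$ are polynomials in $x$ over the integral domain $\mathbf C[[t_2,t_3,\dots,\lambda_1^{-1},\lambda_2^{-1}]]$. Comparing degrees in $H_x=G_xH$ forces $H_x=0$.

The $x$-derivative of (A2) now gives $\Delta(\lambda_1)u=\Delta(\lambda_2)u$. Hence $\Delta(\lambda)u=0$, and so $\partial_mu=0$ for all $m\ge1$. By (A1), $\partial_x\operatorname{res}L^m=0$. Since $\operatorname{res}L^m-mu_m$ involves only earlier potentials, induction gives $\partial_xu_m=0$. $\square$

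Two examples with $n=1$ show that Theorem 1 cannot be simplified.

*The $t_2$ flow alone is not enough.* With $s=(x+y)/2$, $z=x-y$ and $u=\cos x$, the stationary form of (2.2) is
$$\gamma_{sz}=\big(\cos(s-z/2)-\cos(s+z/2)\big)\gamma.$$
Picard iteration gives an entire solution with $\gamma=\cos s$ on $z=0$ and $\gamma=1$ on $s=0$. By section 2, its Taylor coefficients define a solution of the $t_2$ flow with convergent Green series and $u=\cos x$.

*Non-constant polynomials do occur.* Take $\epsilon_3=1$, $t_3>0$, $a=-1/(3t_3)$ and
$$\gamma=\frac1{4\pi i}\oint_{|\omega|=1}\exp\Big(a(x+y)\omega+\frac{a^2\omega^3}3-\frac{(x-y)^2}{4\omega}\Big)\frac{d\omega}{\omega^2}.$$
This function is entire in $(x,y)$, with $u=ax$ and $v=-a/2$. The integrand solves (2.2). It also solves (2.3), where both sides equal the integrand times $3a^2(x+y)\omega+2a^3\omega^3$.

## 6. Resummation in terms of the $\tau$-function

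The divergent series can be summed for Segal–Wilson solutions, which include the soliton and rational solutions after rescaling. The ingredients are classical [3, 13]. With the notation of the appendix, put
$$\gamma(x,y;t)\equiv\frac1{2\pi i}\oint_{|\lambda|=2}\lambda^n\psi(x;\lambda)\psi^*(y;\lambda)\,d\lambda=\frac{\mathcal N(x,y;t)}{\tau(x;t)\tau(y;t)}.\tag{6.1}$$
By (A3), $\mathcal N$ is entire. By (A4), $(-\partial_y)^j\gamma|_{y=x}=\operatorname{res}(L^nT^j)=p_{j+1}$. Thus (1.5) is the Taylor series of (6.1).

**Proposition 7.** *(a) On any real box where $\tau\ne0$, the operator (3.1) built from (6.1) is elliptic of order $n$. It satisfies $\partial_mP=[B_m,P]$ exactly, for every $m$. At a zero of $\tau$ the potential $u$ has a double pole.*

*(b) Let $K$ be a closed box in $(x,t_2,t_3)$, with non-empty interior, on which $\tau\ne0$. Put*
$$d_K\equiv\inf\{|x-a|:\ (x,t)\in K,\ a\in\mathbf C,\ \tau(a;t)=0\}.$$
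*Then*
$$\limsup_{k\to\infty}\Big(\frac{\sup_K|u_k|}{k!}\Big)^{1/k}=\frac1{d_K}.\tag{6.2}$$

*Proof.* (a) Ellipticity is Proposition 3. The linear equations for $\psi$ and $\psi^*$ show that the function (6.1) solves (2.1). The kernel of $\partial_mP-[B_m,P]$ is therefore supported on the diagonal, so this operator is differential. Its formal symbol vanishes by (1.3), hence it is zero. The last claim follows from $u=\partial_x^2\log\tau$.

(b) Take $n=1$. Cauchy's estimates for (6.1) give the upper bound.

For the lower bound let $R>d_K$. Among the zeros $a$ with $|x-a|<R$ and $(x,t)$ interior to $K$, choose one of least multiplicity $\mu$. As in Lemma 4, it moves smoothly with constant multiplicity, so $u(y;t)+\mu w^{-2}$ is holomorphic near $w=y-a(t)=0$. The terms in $w^{-6}$ of (1.4) give $120\mu^2=120\mu$, so $\mu=1$.

Since $\mathcal N(x,x)=\tau\tau_{xx}-\tau_x^2$, we have $\mathcal N(a,a)\ne0$. After a small change of $x$ we thus have $\mathcal N(x,a)\ne0$, and $\gamma(x,\cdot\,;t)$ has a pole within distance $R$ of $x$. The Green series at this point has radius of convergence less than $R$. $\square$

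## 7. Concluding remarks

For the full Lax operator and its powers, the picture is as follows.

(i) At fixed time, the existence of the symbol already implies ellipticity. No further inequality on the potentials is needed.

(ii) The Green series on which the conditions of [1] rest cannot converge on an open set of $(t_2,t_3)$, apart from polynomial potentials and Gelfand–Dickey reductions. Under the whole hierarchy, polynomial potentials survive only if they are constant.

(iii) For Segal–Wilson solutions the potentials grow factorially, at a rate fixed by the nearest complex zero of $\tau$. After resummation, the only condition for ellipticity is $\tau\neq0$.

Theorem 1 uses convergence in the sense of (1.6), which makes the kernel smooth on each side of the diagonal. We have not decided whether pointwise convergence alone leads to the same conclusion.

## Appendix

We use three known facts. Here $t_1=x$, $\partial_1=\partial_x$, the factors $\epsilon_m$ are absorbed into the times, and $\operatorname{res}$ is the coefficient of $T^{-1}$.

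(i) Every formal power series solution of the hierarchy has a formal series $F=\log\tau$ such that [3, 4]
$$\operatorname{res}L^m=\partial_x\partial_mF.\tag{A1}$$
With $\Delta(\lambda)\equiv\exp\big(\sum_{m\ge1}\lambda^{-m}\partial_m/m\big)-1$, it obeys the differential Fay identity, in the form given in [7]:
$$e^{\Delta(\lambda_1)\Delta(\lambda_2)F}=1-\frac{\Delta(\lambda_1)F_x-\Delta(\lambda_2)F_x}{\lambda_1-\lambda_2}.\tag{A2}$$

(ii) One has $L=WTW^{-1}$ with $W=1+O(T^{-1})$. Put $\varphi\equiv\sum_mt_m\lambda^m$ and $[\lambda^{-1}]\equiv(\lambda^{-m}/m)_{m\ge1}$. Then
$$\psi\equiv We^{\varphi}=e^{\varphi}\frac{\tau(t-[\lambda^{-1}])}{\tau(t)},\qquad \psi^*\equiv(W^{\mathsf T})^{-1}e^{-\varphi}=e^{-\varphi}\frac{\tau(t+[\lambda^{-1}])}{\tau(t)}.\tag{A3}$$
These satisfy $\partial_m\psi=B_m\psi$ and $\partial_m\psi^*=-B_m^{\mathsf T}\psi^*$. For formal operators $A_1,A_2$ one has [3, 4]
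$$\operatorname{res}_\lambda\big(A_1e^{x\lambda}\big)\big(A_2e^{-x\lambda}\big)=\operatorname{res}\big(A_1A_2^{\mathsf T}\big).\tag{A4}$$

(iii) For a point of the Segal–Wilson Grassmannian [13], $\tau(t)$ and $\tau(t\pm[\lambda^{-1}])$ are jointly holomorphic in any finite set of complex times and in $1<|\lambda|\le\infty$. At no fixed value of the other times does $\tau$ vanish identically in $x$.
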